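\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{blockdiag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ima}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Convergence, Privacy, and Robustness of Distributed Dynamics for Merely Monotone Aggregative Games}
\author{Claude}
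\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies Nash equilibrium (NE) seeking in aggregative games whose players communicate over a connected graph. We give a time-invariant projected algorithm with constant, locally chosen gains. Every solution converges to an NE whenever one exists, the pseudo-gradient is monotone, and the partial gradients are Lipschitz in the aggregate. Neither strong monotonicity nor compactness is needed, and the equilibrium residual is $o(t^{-1/2})$. In the presence of projections, the algorithm is input-to-state stable (ISS) for monotone games on compact sets and exponentially ISS for strongly monotone games. It also preserves privacy, in the sense of indistinguishable replicas, for nonlinear costs. Finally, we prove convergence under affine coupling constraints and for an explicit discretization. The latter solves the problem, posed by Bianchi and Grammatico, of NE seeking with fixed step sizes in merely monotone games under partial-decision information.
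\end{abstract}

\section{Introduction}
In an aggregative game, the cost of each player depends on its own action and on an average of all actions. Without a coordinator, the players have to estimate this average from messages exchanged with their neighbors \cite{koshal}. A good Nash equilibrium (NE) seeking algorithm should then converge for a broad class of games, be tunable locally, tolerate disturbances, and protect private data.

Shakarami, De Persis, and Monshizadeh \cite{source} proposed continuous-time dynamics with these aims. They assume that the partial gradient of player $i$ is $\mu_i$-strongly monotone in its action and $\ell_i$-Lipschitz in the aggregate, with $\mu_i>\ell_ih_i$, where $h_i$ is the weight of the player. Under this condition they prove convergence \cite[Thms.~6 and 14]{source}, privacy for quadratic costs \cite[Thm.~8]{source}, and input-to-state stability (ISS) for unconstrained actions and partial gradients with bounded derivatives \cite[Thm.~10]{source}. They leave open both robustness under projections and coupling constraints.

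Other algorithms allow any strongly monotone Lipschitz pseudo-gradient. They achieve exponential convergence \cite{liang,carnevale,liu}, in \cite{liang} by an ISS small-gain argument, or tune their gains adaptively \cite{bianchiCT}. Strong monotonicity is used there to dominate the estimation error. For instance, the fixed consensus gain required in \cite{bianchiCT} tends to infinity as the monotonicity constant tends to zero. A restricted form of strong monotonicity also underlies the recent partial-information results of \cite{li}.

Less is known for merely monotone games, which include convex-concave zero-sum games. On compact sets, vanishing step sizes handle strictly monotone \cite{koshal}, cocoercive \cite{belgioioso}, and, with Tikhonov regularization, monotone games \cite{lei}. Also on compact sets, Tatarenko and Nedi\'c \cite{tatarenko} show that a weighted average of $n$ iterates of their method is an $O(n^{-1/4+\epsilon})$-approximate NE. The Heavy Anchor dynamics of Gadjov and Pavel \cite{gadjov} have constant gains. Under partial information, however, they are analyzed for unconstrained actions, and require an inverse Lipschitz property or monotonicity of the extended pseudo-gradient. Bianchi and Grammatico \cite{bianchi} compare these hypotheses and pose convergence with fixed step sizes in the merely monotone case as an open problem. To our knowledge, it has remained open.

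Our algorithm combines known components. The actions follow a projected form of Heavy Anchor \cite{gadjov}. The aggregate is estimated by two consensus filters in cascade, an idea from higher-order average tracking \cite{zhu}, with uncoordinated gains placed as in \cite{depersis}. The analysis has two new steps. We first show that the cascade makes the estimation error respond to the \emph{variation} of the proximal residual instead of its size. This yields a Lyapunov function without any monotonicity margin. That function only shows the errors to be square summable, whereas the classical theory of inexact proximal methods \cite{rockafellar} needs summable errors. We close this gap by proving that residuals on distant time scales are almost orthogonal. In finite dimension, only few scales can then carry a large residual.

The contribution is threefold. First, we prove convergence to a single NE, with a rate, for merely monotone games on closed convex sets (Theorem~\ref{th:conv}). Second, we prove privacy for nonlinear costs and ISS under projections (Proposition~\ref{pr:priv} and Theorem~\ref{th:iss}). We also settle the robustness question for the original dynamics of \cite{source} (Proposition~\ref{pr:orig}). Third, we extend convergence to fixed step sizes and to coupling constraints (Theorem~\ref{th:disc} and Corollary~\ref{co:gne}). Compared with \cite{source}, each player transmits four vectors instead of two and needs a lower bound on the algebraic connectivity. Such a bound can be computed from the number of players.

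Section~\ref{s:pre} states the problem. Section~\ref{s:alg} presents the algorithm and its guarantees, and Section~\ref{s:ext} gives the extensions. Section~\ref{s:case} treats two examples, and Section~\ref{s:con} concludes.

\section{Notations, Preliminaries, and Problem Statement}\label{s:pre}
\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, $\col(\cdot)$ for stacking, $\one$ for the all-ones vector in $\R^N$, and $A^+$ for the Moore--Penrose inverse of $A$. For a signal $\nu$, the essential supremum of $\|\nu\|$ on $[0,t]$ is $\|\nu\|_t$. A map $F$ is $\mu$-strongly monotone on a set if $(x-x')^\top(F(x)-F(x'))\ge\mu\|x-x'\|^2$ there, and monotone if this holds with $\mu=0$. Unless stated otherwise, $C$ is an absolute constant whose value may change from line to line.

\subsection{Algebraic Graph Theory}
The players $\I=\{1,\dots,N\}$, $N\ge2$, are the nodes of a connected undirected graph, and $\Nc_i$ is the set of neighbors of $i$. The Laplacian has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$, where $\lambda_2\ge2(1-\cos(\pi/N))\ge4/N^2$ and $\lambda_N\le N$ \cite{fiedler}. We denote by $L$ the Kronecker product of the Laplacian with $I_m$. The orthogonal projection onto $\ima L$ is $Q:=(I_N-\frac1N\one\one^\top)\otimes I_m$.

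\subsection{Projection and Variational Inequality}
Let $\X$ be nonempty, closed, and convex. Its normal cone $\Nc_\X$ is a monotone set-valued map, and the Euclidean projection satisfies
\begin{equation}\label{firm}
\|b\|^2\le\|a\|^2-\|a-b\|^2\quad\text{for}\quad a=v-v',\ \ b=\proj_\X(v)-\proj_\X(v').
\end{equation}
The projection of $v$ onto the tangent cone at $x\in\X$ is $\Pi_\X(x,v)$. Moreau's decomposition gives $\Pi_\X(x,v)\in v-\Nc_\X(x)$. A point $x\in\X$ solves the variational inequality VI$(\X,F)$ if $-F(x)\in\Nc_\X(x)$. If $F$ is continuous and strongly monotone on $\X$, there is exactly one solution \cite[Thm.~2.3.3]{fp}.

\subsection{Aggregative Games}
Player $i$ chooses $x_i\in\X_i\subseteq\R^{d_i}$ to minimize $J_i(x_i,s(x))$, where
\[
s(x):=\frac1N\sum_{j\in\I}H_jx_j\in\R^m,\qquad x:=\col(x_1,\dots,x_N)\in\X:=\prod_{i\in\I}\X_i\subseteq\R^d .
\]
Let $H:=\diag(H_1,\dots,H_N)$ and $h_i:=\|H_i\|$. The games of \cite{source} have $H_i=h_iI$. Define
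\[
f_i(x_i,\sigma_i):=\nabla_{x_i}J_i(x_i,\sigma_i)+\tfrac1NH_i^\top\nabla_{\sigma_i}J_i(x_i,\sigma_i),\qquad f(x,\sigma):=\col\big((f_i(x_i,\sigma_i))_{i\in\I}\big).
\]
The pseudo-gradient is $F(x):=f(x,\one\otimes s(x))$. An NE is a profile at which no player can lower its cost by a unilateral deviation, and $\Sol$ denotes the set of NE. The goal is to steer $x$ to a point of $\Sol$ by communication between neighbors.

\section{Distributed NE Seeking Dynamics}\label{s:alg}
\begin{assumption}\label{a1}
For each $i\in\I$, the set $\X_i$ is nonempty, closed, and convex, $J_i$ is $\mathcal C^1$, and there is $\ell_i>0$ such that $f_i(x_i,\cdot)$ is $\ell_i$-Lipschitz for all $x_i\in\X_i$.
\end{assumption}
\begin{assumption}\label{a2}
The map $F$ is monotone on $\X$, and $\Sol\ne\emptyset$.
\end{assumption}
Monotonicity makes each cost convex in the player's own action, so $\Sol$ is the solution set of VI$(\X,F)$. The proofs use the costs only through the continuous maps $f_i$. They therefore apply to any variational inequality with this structure.

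\begin{remark}\label{r:class}
Suppose, as in \cite[Asm.~2]{source}, that $f_i(\cdot,\sigma_i)$ is $\mu_i$-strongly monotone with $\mu_i>\ell_ih_i$. Let $\theta_i:=\mu_i/\ell_i^2$. Then $4\theta_i\mu_i>(\theta_i\ell_i+h_i)^2$. As in \cite[Lem.~1]{source}, there is thus $\epsilon>0$ such that the increments $\tilde x,\tilde\sigma,\tilde f_i$ between any two points satisfy
\begin{equation}\label{srcmono}
\sum_{i\in\I}\theta_i\tilde x_i^\top\tilde f_i+\tilde\sigma^\top(\tilde\sigma-H\tilde x)\ge\epsilon(\|\tilde x\|^2+\|\tilde\sigma\|^2).
\end{equation}
The second term on the left vanishes for $\tilde\sigma=\one\otimes s(\tilde x)$. Hence the local rescaling $J_i\mapsto\theta_iJ_i$, which preserves the NE, makes $F$ strongly monotone, and our assumptions cover these games. They also cover non-aggregative games that have an NE and a monotone, globally Lipschitz pseudo-gradient. For these, choose $H_i$ such that $s(x)=x$, and let $J_i$ read the opponents' actions from its second argument.
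\end{remark}

Each player runs
\begin{align*}
\dot x_i&=\Pi_{\X_i}\big(x_i,-k_if_i(x_i,\sigma_i)-x_i+y_i\big),&\dot y_i&=x_i-y_i,\\
\tau_i&=H_ix_i-\sum_{j\in\Nc_i}(\phi_i-\phi_j),&\dot\phi_i&=\gamma_i\sum_{j\in\Nc_i}(\tau_i-\tau_j),\\
\sigma_i&=\tau_i-\sum_{j\in\Nc_i}(\psi_i-\psi_j),&\dot\psi_i&=\gamma_i\sum_{j\in\Nc_i}(\sigma_i-\sigma_j).
\end{align*}
Here $\tau_i$ is a first estimate of $s(x)$, and $\sigma_i$ is a refined one. Only $\tau_i,\sigma_i,\phi_i,\psi_i\in\R^m$ are transmitted. The gains are any positive numbers with
\begin{equation}\label{gains}
16\,k_i\max\{\ell_i^2,h_i^2\}\le1,\qquad \gamma_i\lambda_2^2\ge1 .
\end{equation}
The choice $\gamma_i\ge N^4/16$ works on every connected graph, and $N$ already appears in $f_i$.

Let $K:=\diag(k_iI_{d_i})$ and $\Gamma:=\diag(\gamma_iI_m)$. With a measurable, locally essentially bounded disturbance $\nu=\col(\nu^x,\nu^\tau,\nu^\sigma)$, the algorithm reads
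\begin{equation}\label{alg}
\begin{aligned}
\dot x&=\Pi_\X\big(x,-Kf(x,\sigma)-x+y+\nu^x\big),\qquad&\dot y&=x-y,\\
\tau&=Hx-L\phi+\nu^\tau,&\dot\phi&=\Gamma L\tau,\\
\sigma&=\tau-L\psi+\nu^\sigma,&\dot\psi&=\Gamma L\sigma .
\end{aligned}
\end{equation}
The initial state is arbitrary, subject to $x(0)\in\X$. Solutions are locally absolutely continuous and exist for all $t\ge0$ (Appendix~B). Our statements hold for every solution. Assumptions~\ref{a1} and~\ref{a2} and condition \eqref{gains} are in force from now on.

\begin{lemma}\label{l:scale}
Given $c_1,\dots,c_N>0$, let
\[
\X_i'=c_i\X_i,\qquad H_i'=H_i/c_i,\qquad J_i'(x_i,\sigma_i)=J_i(x_i/c_i,\sigma_i),\qquad k_i'=c_i^2k_i .
\]
These data satisfy Assumptions~\ref{a1} and~\ref{a2} and \eqref{gains}. Multiplying $x_i,y_i,\nu_i^x$ by $c_i$ and keeping all other signals maps the solutions of \eqref{alg} onto those of the primed system.
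\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

Taking $c_i=k_i^{-1/2}$, we may assume that
\begin{equation}\label{norm}
K=I,\qquad \ell_i\le\tfrac14,\qquad h_i\le\tfrac14 .
\end{equation}
All estimates for our algorithm are stated in these units, in which the action of player $i$ is $x_i/\sqrt{k_i}$.

For $y\in\R^d$, let $z$ be the unique solution of VI$(\X,F+2(\cdot-y))$. The \emph{proximal residual} $\Res(y):=z-y$ is thus characterized by
\begin{equation}\label{res}
-2\Res(y)\in F(z)+\Nc_\X(z),\qquad z=y+\Res(y).
\end{equation}
It vanishes exactly on $\Sol$, and the players never compute it. If $F$ is $\mu$-strongly monotone with $\mu\ge0$, then \eqref{res} gives
\begin{equation}\label{coco}
(\Res(y)-\Res(y'))^\top(y-y')\le-\|\Res(y)-\Res(y')\|^2-\tfrac\mu2\|z-z'\|^2 .
\end{equation}
In particular, $\Res$ and $y\mapsto z$ are $1$-Lipschitz.

Let $P:=QH$ and $M:=L\Gamma L$. By \eqref{gains} and \eqref{norm},
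\begin{equation}\label{PM}
\|P\|\le\tfrac14,\qquad \|M\|\ge1,\qquad MM^+=Q,\qquad 0\preceq M^+\preceq Q .
\end{equation}
For $x^*\in\Sol$, we measure the state error by
\[
\rho_{x^*}:=\|\col(x-x^*,\,y-x^*,\,L\phi-Px^*,\,L\psi)\| .
\]
The sums $\sum_i\phi_i/\gamma_i$ and $\sum_i\psi_i/\gamma_i$ are conserved, also when $\nu\ne0$. Together with $L\phi$ and $L\psi$, they determine $\phi$ and $\psi$ linearly.

\begin{proposition}\label{pr:eq}
For $\nu=0$, a state is an equilibrium of \eqref{alg} if and only if $\rho_{x^*}=0$ for some $x^*\in\Sol$. At such a state, $\sigma=\one\otimes s(x^*)$.
\end{proposition}
\begin{proof}
The equations $\dot y=0$, $\dot\phi=0$, $\dot\psi=0$ are equivalent to $x=y$ and $Q\tau=Q\sigma=0$. The latter means $L\phi=Px$ and $L\psi=0$. Then $\sigma=(I-Q)Hx=\one\otimes s(x)$, and $\dot x=0$ is equivalent to $-F(x)\in\Nc_\X(x)$.
\end{proof}

Along a solution, define
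\begin{equation}\label{vars}
\begin{gathered}
r:=\Res(y),\qquad z:=y+r,\qquad u:=x-z,\qquad p:=\dot r+u,\\
\alpha:=Pz-L\phi-M^+Pr,\qquad \eta:=Pz-L\phi-L\psi,\\
W:=\tfrac12\big(\|r\|^2+\|u\|^2+\alpha^\top M^+\alpha+\eta^\top M^+\eta\big),\qquad D:=\|\col(p,u,\alpha,\eta)\| .
\end{gathered}
\end{equation}
Since $\Res$ is Lipschitz, $r$ and $W$ are locally absolutely continuous. We have $\dot y=x-y=r+u$ and $\|\Res(x)\|\le\|r\|+\|x-y\|$. Hence
\begin{equation}\label{easy}
\|r\|^2\le2W\le\|r\|^2+D^2,\qquad\|\dot r\|\le2D,\qquad\|x-y\|\le2\sqrt W,\qquad\|\Res(x)\|\le4\sqrt W .
\end{equation}

\begin{lemma}\label{l:diss}
Along every solution of \eqref{alg}, for almost all $t$,
\begin{equation}\label{diss}
\dot W\le-\tfrac18D^2+3D\|\nu\|\le-\tfrac1{16}D^2+36\|\nu\|^2 .
\end{equation}
Moreover, for every $x^*\in\Sol$,
\begin{equation}\label{equiv}
W\le C\rho_{x^*}^2,\qquad\rho_{x^*}\le C\big(\|x-x^*\|+\sqrt{\|M\|W}\big).
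\end{equation}
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

The function $W$ does not control the distance to $\Sol$, so \eqref{diss} does not directly give bounded solutions. The next lemma provides boundedness and convergence. We state it for sequences so that it also serves in Section~\ref{s:ext}.

\begin{lemma}\label{l:seq}
Let $\delta\in(0,1]$ and $\kappa\ge1$. Let $y_{n+1}=y_n+\delta r_n+e_n$ in $\R^d$, where $r_n=\Res(y_n)$. Suppose that nonnegative numbers $W_n,D_n$ satisfy, for all $n\ge0$,
\begin{equation}\label{hyp}
\begin{aligned}
\|e_n\|+\|r_{n+1}-r_n\|&\le D_n,\qquad& D_n^2&\le\kappa(W_n-W_{n+1}),\\
\|r_n\|^2&\le\kappa W_n,& W_{n+1}&\le\kappa(\|r_n\|^2+D_n^2).
\end{aligned}
\end{equation}
Then $\sum_nD_n<\infty$, $nW_n\to0$, and $y_n$ converges to a point of $\Sol$. Moreover, for all $x^*\in\Sol$ and $n\ge0$,
\[
\|y_n-x^*\|^2+nW_n\le C(d,\delta,\kappa)\big(\|y_0-x^*\|^2+W_0\big).
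\]
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

\begin{theorem}\label{th:conv}
Let Assumptions~\ref{a1} and~\ref{a2} and \eqref{gains} hold, and let $\nu=0$. Then every solution of \eqref{alg} converges to an equilibrium. In particular, $x(t)$ converges to an NE $x^\infty$, and $\sigma_i(t)\to s(x^\infty)$ for all $i$. Furthermore, $\|\Res(x(t))\|=o(t^{-1/2})$, and
\begin{equation}\label{rate}
\|x(t)-x^*\|+\sqrt{1+t}\,\|\Res(x(t))\|\le C_d\,\rho_{x^*}(0)
\end{equation}
for all $t\ge0$ and $x^*\in\Sol$, where $C_d$ depends only on $d$.
\end{theorem}
\begin{proof}
Let $y_n:=y(n)$, $W_n:=W(n)$, and $E_n:=(\int_n^{n+1}D^2\,dt)^{1/2}$. By \eqref{easy}, $\|r(t)-r_n\|\le2E_n$ on $[n,n+1]$. Hence
\[
e_n:=y_{n+1}-y_n-r_n=\int_n^{n+1}(r-r_n+u)\,dt
\]
satisfies $\|e_n\|\le3E_n$. By \eqref{diss}, $W$ is nonincreasing and $E_n^2\le8(W_n-W_{n+1})$. Also,
\[
W_{n+1}\le\int_n^{n+1}W\,dt\le\frac12\int_n^{n+1}(\|r\|^2+D^2)\,dt\le\|r_n\|^2+\tfrac92E_n^2 .
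\]
Thus \eqref{hyp} holds with $D_n=5E_n$, $\delta=1$, and $\kappa=200$.

For $t\in[n,n+1]$, \eqref{easy} gives
\[
\|y(t)-y_n\|\le2\sqrt{W_n},\qquad\|x(t)-y_n\|\le4\sqrt{W_n},\qquad\|\Res(x(t))\|\le4\sqrt{W_n}.
\]
Lemma~\ref{l:seq} and the first bound in \eqref{equiv} now yield $x(t)\to x^\infty\in\Sol$, the rate $o(t^{-1/2})$, and \eqref{rate}. The second bound in \eqref{equiv} gives $\rho_{x^\infty}(t)\to0$. By the two conserved sums, $\phi$ and $\psi$ converge as well, and the limit is an equilibrium by Proposition~\ref{pr:eq}.
\end{proof}

\subsection{Privacy Analysis}
Following \cite{source,plausible}, consider an adversary who knows the graph and the form of the algorithm and records every message. The data $J_i,\X_i,H_i,k_i$ and the states $x_i,y_i$ are private. A \emph{replica} is another admissible choice of private data and initial states that generates the same messages. For quadratic unconstrained games, \cite[Thm.~8]{source} obtains replicas by scaling. The same idea works here for all costs and constraint sets.

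\begin{proposition}\label{pr:priv}
Let $\nu=0$. For every solution of \eqref{alg} and all $c_1,\dots,c_N>0$, there is a replica that satisfies Assumptions~\ref{a1} and~\ref{a2} and \eqref{gains} and has actions $x_i'(t)=c_ix_i(t)$. The data of every player with $c_i=1$ are unchanged.
\end{proposition}
\begin{proof}
The system in Lemma~\ref{l:scale} has the same signals $\tau,\sigma,\phi,\psi$.
\end{proof}
Thus a nonzero action cannot be identified, even if all other players collude. As in \cite{source}, the product $H_ix_i$ can be recovered from the messages, so the guarantee relies on $H_i$ being private.

\subsection{Robustness Analysis}
Let $\rho:=\min_{x^*\in\Sol}\rho_{x^*}$. For fixed values of the conserved sums, $\rho$ is equivalent to the distance from the set of equilibria. We call \eqref{alg} ISS if $\rho(t)\le\beta_0(\rho(0),t)+\beta_1(\|\nu\|_t)$ along all solutions, for some $\beta_0\in\mathcal{KL}$ and $\beta_1\in\mathcal K$.

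\begin{theorem}\label{th:iss}
Let Assumptions~\ref{a1} and~\ref{a2} and \eqref{gains} hold.
\begin{enumerate}
\item[(i)] If $F$ is $\mu$-strongly monotone with $\mu\in(0,1]$ and $x^*$ is the NE, then
\[
\|x(t)-x^*\|\le C\big(\mu^{-1/2}e^{-\mu t/80}\rho(0)+\mu^{-1}\|\nu\|_t\big).
\]
The same bound, multiplied by $\|M\|^{1/2}$, holds for $\rho(t)$. Hence \eqref{alg} is exponentially ISS.
\item[(ii)] If $\X$ is compact with diameter $\Delta$, then \eqref{alg} is ISS, and
\[
\|\Res(x(t))\|^2\le C\varepsilon(\varepsilon+\Delta),\qquad\varepsilon:=\frac{\rho(0)}{\sqrt{1+t}}+\|\nu\|_t .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $x^*\in\Sol$ with $\rho_{x^*}(0)=\rho(0)$, and let $V:=\|y-x^*\|^2$.

(i) From $\dot y=r+u$ and \eqref{coco} with $y'=x^*$, we obtain
\begin{equation}\label{V1}
\dot V\le-2\|r\|^2-\mu\|z-x^*\|^2+2\sqrt V D .
\end{equation}
We have $\|r\|^2+\mu\|z-x^*\|^2\ge\frac\mu2V$, $\|r\|^2\ge2W-D^2$, and $2\sqrt VD\le\frac\mu4V+\frac4\mu D^2$. Therefore
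\begin{equation}\label{V2}
\dot V\le-\tfrac\mu4V-2W+\tfrac5\mu D^2 .
\end{equation}
By \eqref{diss}, the function $U:=\mu V+80W$ satisfies $\dot U\le-\frac\mu{40}U+2880\|\nu\|^2$. With \eqref{equiv}, this gives
\begin{equation}\label{U}
U(t)\le C\big(e^{-\mu t/40}\rho(0)^2+\mu^{-1}\|\nu\|_t^2\big).
\end{equation}
The claims follow from $\|x-x^*\|\le\sqrt V+2\sqrt W\le C\sqrt{U/\mu}$ and \eqref{equiv}.

(ii) Take any $\mu\in(0,1]$. Since $\|z-x^*\|\le\Delta$, inequalities \eqref{V1} and \eqref{V2} hold with $\mu\Delta^2$ added on the right. Hence \eqref{U} holds with $C\mu\Delta^2$ added. Using $e^{-\mu t/40}\le40/(\mu(1+t))$, we find
\[
W(t)\le C(\varepsilon^2/\mu+\mu\Delta^2).
\]
For fixed $t$, choose $\mu=\varepsilon/(\varepsilon+\Delta)$, or let $\mu\to0$ if $\varepsilon=0$. Then $W(t)\le C\varepsilon(\varepsilon+\Delta)$, and \eqref{easy} gives the residual bound.

The continuous function $\|\Res\|$ vanishes exactly on $\Sol$, and $\X$ is compact. So there is $\chi_0\in\mathcal K$ with $\dist(x,\Sol)\le\chi_0(\|\Res(x)\|)$ on $\X$. By \eqref{equiv}, there is then $\chi\in\mathcal K$ with
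\[
\rho(t)\le\chi(\varepsilon)\le\chi\big(2\rho(0)/\sqrt{1+t}\big)+\chi(2\|\nu\|_t).\qedhere
\]
\end{proof}

The order $\mu^{-1}$ of the gain in (i) cannot be improved: for $F(x)=\mu x$ on $\R^d$, a constant $\nu^x$ shifts the equilibrium by $\nu^x/\mu$.

We next answer the robustness question of \cite{source} for the dynamics proposed there, namely
\begin{equation}\label{orig}
\dot x=\Pi_\X\big(x,-Kf(x,\sigma)+\nu^x\big),\qquad\dot\sigma=-\sigma+Hx-L\psi+\nu^\sigma,\qquad\dot\psi=L\sigma .
\end{equation}
Conditions \eqref{gains} and \eqref{norm} are not imposed in the following result.

\begin{proposition}\label{pr:orig}
Let Assumption~\ref{a1} hold, and let each $f_i(\cdot,\sigma_i)$ be $\mu_i$-strongly monotone with $\mu_i>\ell_ih_i$. Then, for all gains $k_i>0$, system \eqref{orig} is exponentially ISS with respect to $(x^*,\one\otimes s(x^*),\psi^*)$, where $x^*$ is the NE and $\psi^*=L^+Hx^*+(I-Q)\psi(0)$.
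\end{proposition}
\begin{proof}
The NE exists and is unique by Remark~\ref{r:class}. Let $\zeta=\col(\tilde x,\tilde\sigma,\tilde\psi)$ be the deviation from the stated point. Then $\tilde\psi\in\ima Q$, so $\|L\tilde\psi\|\ge\lambda_2\|\tilde\psi\|$. Consider a reweighted form of the Lyapunov function in \cite[Thm.~10]{source},
\[
E:=\sum_{i\in\I}\frac{\theta_i}{2k_i}\|\tilde x_i\|^2+\tfrac12\|\tilde\sigma\|^2+\tfrac12\|\tilde\psi\|^2+c\,\tilde\sigma^\top L\tilde\psi,\qquad c>0 .
\]
Monotonicity of $\Nc_{\X_i}$ gives $\tilde x_i^\top\dot x_i\le\tilde x_i^\top(-k_i\tilde f_i+\nu_i^x)$. The derivative of the cross term contains neither $f$ nor the projection. By \eqref{srcmono}, for some constant $C'$,
\[
\dot E\le-\epsilon(\|\tilde x\|^2+\|\tilde\sigma\|^2)+c\big(\|L\tilde\sigma\|^2+\tfrac12\|H\tilde x-\tilde\sigma\|^2-\tfrac12\|L\tilde\psi\|^2\big)+C'\|\zeta\|\|\nu\| .
\]
For small $c$, the function $E$ is equivalent to $\|\zeta\|^2$, and $\dot E\le-c'E+C''\|\nu\|^2$ for some $c',C''>0$. Integration completes the proof.
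\end{proof}

\section{Distributed NE Seeking with Fixed Step Sizes and Coupling Constraints}\label{s:ext}
\subsection{Fixed Step Sizes}
Let $\delta>0$ be a step size. At iteration $n$, the players compute $\tau^n=Hx^n-L\phi^n$ and $\sigma^n=\tau^n-L\psi^n$, and then
\begin{equation}\label{disc}
\begin{aligned}
\hat x^n&=\proj_\X\big(x^n-\delta Kf(x^n,\sigma^n)-2\delta(x^n-y^n)\big),\\
x^{n+1}&=\proj_\X\big(\hat x^n+\delta(x^n-y^n)\big),\qquad y^{n+1}=y^n+\delta(x^n-y^n),\\
\phi^{n+1}&=\phi^n+\delta\Gamma L\tau^n,\qquad\psi^{n+1}=\psi^n+\delta\Gamma L\sigma^n .
\end{aligned}
\end{equation}
An iteration costs each player one gradient evaluation, two projections, and two rounds of communication.

\begin{theorem}\label{th:disc}
Let Assumptions~\ref{a1} and~\ref{a2} and \eqref{gains} hold. Suppose that $f_i(\cdot,\sigma_i)$ is $\bar\ell_i$-Lipschitz on $\X_i$ for all $\sigma_i$, and that
\[
k_i\bar\ell_i\le1,\qquad500\,\delta\gamma_i\lambda_N^2\le1\qquad\text{for all } i\in\I .
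\]
Then, from any initial state with $x^0\in\X$, the iterates of \eqref{disc} converge, the limit of $x^n$ is an NE, and $\|\Res(x^n)\|=o(n^{-1/2})$. If $F$ is $\mu$-strongly monotone with $\mu\in(0,1]$, then
\[
\|x^n-x^*\|^2\le C\mu^{-1}(1-\delta\mu/80)^n\rho(0)^2 .
\]
\end{theorem}
\begin{proof}
The scaling of Lemma~\ref{l:scale} also applies to \eqref{disc} and preserves $k_i\bar\ell_i$. So we may assume \eqref{norm} and $\bar\ell_i\le1$. Note that $\delta\le\delta\|M\|\le1/500$. We drop the index $n$ and let a dot denote the forward difference quotient, as in $\dot r:=(r^{n+1}-r^n)/\delta$. With this convention, we keep the definitions \eqref{vars}. Then \eqref{easy} and \eqref{equiv} remain valid.

We follow the proof of Lemma~\ref{l:diss} with $\nu=0$. Relation \eqref{A1} follows from \eqref{coco} for consecutive iterates. The bound \eqref{Aw} is algebraic, and the identities \eqref{A3} are linear. These three are therefore unchanged, and only \eqref{A2} needs a substitute.

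Let $w:=F(x)-f(x,\sigma)$ and $g:=F(x)-F(z)+2u-w$. Monotonicity gives $u^\top g\ge2\|u\|^2-u^\top w$. Since $F$ is $\frac{17}{16}$-Lipschitz, \eqref{Aw} gives $\|g\|\le4D$. By \eqref{res},
\[
z=\proj_\X(z-\delta F(z)-2\delta r).
\]
Thus \eqref{firm} applies to $a=u-\delta g$ and $b=\hat x-z$. As $z^{n+1}=z+\delta(x-y)+\delta\dot r$ lies in $\X$,
\begin{align*}
\|u^{n+1}\|^2\le\|b-\delta\dot r\|^2&\le\|a-\delta\dot r\|^2-\|a-b\|^2+2\delta(a-b)^\top\dot r\\
&\le\|u-\delta(g+\dot r)\|^2+\delta^2\|\dot r\|^2 .
\end{align*}
Consequently,
\[
\frac{\|u^{n+1}\|^2-\|u\|^2}{2\delta}\le-2\|u\|^2-u^\top\dot r+u^\top w+20\,\delta D^2 ,
\]
which is \eqref{A2} up to the last term. The difference quotient of the other three terms of $W$ equals $r^\top\dot r+\alpha^\top M^+\dot\alpha+\eta^\top M^+\dot\eta$ plus the remainder
\[
\tfrac\delta2\big(\|\dot r\|^2+\dot\alpha^\top M^+\dot\alpha+\dot\eta^\top M^+\dot\eta\big)\le\tfrac\delta2\big(4+4\|M\|+9\|M\|\big)D^2,
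\]
where we used \eqref{A3} and \eqref{PM}. The remaining estimates in the proof of Lemma~\ref{l:diss} are algebraic. They give
\[
\dot W\le-\tfrac18D^2+29\,\delta\|M\|D^2\le-\tfrac1{16}D^2 .
\]
Hence \eqref{hyp} holds with $e_n=\delta u$, $D_n=D$, and $\kappa=16/\delta$. The two sums are still conserved, so convergence and the rate follow from Lemma~\ref{l:seq} as in Theorem~\ref{th:conv}.

In the strongly monotone case, \eqref{V2} acquires the extra term $\delta\|x-y\|^2\le W$. Thus $U=\mu V+80W$ satisfies $\dot U\le-\frac\mu{80}U$, which gives the last claim.
\end{proof}

By Remark~\ref{r:class}, Theorem~\ref{th:disc} applies to general monotone Lipschitz games, and so solves the problem posed in \cite{bianchi}.

\begin{remark}
Let $\X$ be compact with diameter $\Delta$. By convexity, the gap $G(x):=\max_{x'\in\X}F(x)^\top(x-x')$ bounds what any player can gain by deviating. By \eqref{res}, $G(x+\Res(x))\le2\Delta\|\Res(x)\|$. In the setting of Theorem~\ref{th:disc}, $G$ is Lipschitz on $\X$. The last iterate $x^n$ is therefore an $o(n^{-1/2})$-approximate NE, compared with $O(n^{-1/4+\epsilon})$ for the averaged iterate in \cite{tatarenko}.
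\end{remark}

\subsection{Coupling Constraints}
Suppose that the players share the constraint $c(x):=\frac1N\sum_i(A_ix_i-b_i)\le0$ in $\R^q$, where $A_i,b_i$ are known to player $i$. A point $x\in\X$ is a \emph{variational generalized NE with multiplier} $\pi$ if
\begin{equation}\label{kkt}
-F(x)-\col\big((A_i^\top\pi)_{i\in\I}\big)\in\Nc_\X(x),\qquad\pi\ge0,\qquad c(x)\le0,\qquad\pi^\top c(x)=0 .
\end{equation}
Give player $i$ the extended action $(x_i,\pi_i,t_i)\in\X_i\times\R^q_{\ge0}\times\{1\}$. Let its contribution to the aggregate be $\col(H_ix_i,\pi_i,A_ix_i-b_it_i)$, and partition its estimate as $\sigma_i=\col(\sigma_i^s,\sigma_i^\pi,\sigma_i^c)$. Replace $f_i$ by
\[
\col\big(f_i(x_i,\sigma_i^s)+A_i^\top\sigma_i^\pi,\ -\sigma_i^c,\ 0\big).
\]

\begin{corollary}\label{co:gne}
Let Assumption~\ref{a1} hold, let $F$ be monotone on $\X$, and let \eqref{kkt} have a solution. Apply \eqref{alg} with $\nu=0$ to the extended data, with gains satisfying \eqref{gains} for those data. Then $(x,\frac1N\sum_i\pi_i)$ converges to a solution of \eqref{kkt}. The same holds for \eqref{disc} under the additional hypotheses of Theorem~\ref{th:disc}.
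\end{corollary}
\begin{proof}
The extended maps are continuous and Lipschitz in $\sigma_i$. Put $\pi:=\frac1N\sum_i\pi_i$. For increments between two feasible points, the new terms in the monotonicity inequality are
\[
\sum_i\tilde x_i^\top A_i^\top\tilde\pi-\sum_i\tilde\pi_i^\top\tilde c=N\tilde c^\top\tilde\pi-N\tilde\pi^\top\tilde c=0 .
\]
So the extended variational inequality is monotone. It consists of the first relation in \eqref{kkt} together with $c(x)\le0$, $\pi_i\ge0$, and $\pi_i^\top c(x)=0$ for all $i$. Each of its solutions therefore solves \eqref{kkt}. Conversely, a solution of \eqref{kkt} solves it with $\pi_i=\pi$. Theorems~\ref{th:conv} and~\ref{th:disc} now apply.
\end{proof}

\section{Case Studies}\label{s:case}
Both examples have $N=2$, $H_i=I$, and unconstrained actions.

\subsection{A Rotation Game}
Identify $\R^2$ with $\mathbb C$, and let $J_i(x_i,\sigma_i)=2\omega\,x_i^\top(\ii\sigma_i)$ with $0<\omega\le\frac12$. Then $f_i=\ii\omega(2\sigma_i-x_i)$. The map $F(x)=\ii\omega\col(x_2,x_1)$ is skew-symmetric, so the game is monotone and $\Sol=\{0\}$. We consider solutions in which both players have the same state.

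Take \eqref{orig} with a common gain $k$, and let $a:=k\omega$. The pair $(x_i,\sigma_i)$ has characteristic polynomial $\lambda^2+(1-\ii a)\lambda+\ii a$. Its roots have product $\ii a$ and sum $-1+\ii a$. If both had arguments in $[\frac\pi2,\frac{3\pi}2]$, these would add up to $\frac{5\pi}2$. Both imaginary parts would then be nonpositive, contradicting the value of the sum. Hence \eqref{orig} has exponentially growing solutions for every $k>0$.

In contrast, \eqref{alg} converges with $k_i=\frac1{16}$ and $\gamma_i=1$, by Theorem~\ref{th:conv}. Now $\sigma_i=x_i$, and with $a=\omega/16$ the pair $(x_i,y_i)$ has eigenvalues
\[
-1-\tfrac{\ii a}2\pm\sqrt{1-a^2/4}.
\]
On the slower mode, $\|x(t)\|\ge e^{-a^2t/4}\rho(0)/\sqrt2$ and $\|\Res(x)\|=a\|x\|/|2+\ii a|$. Given $t\ge1024$, the game with $a=t^{-1/2}$ thus has $\|\Res(x(t))\|\ge\rho(0)/(6\sqrt t)$. The order of the uniform bound \eqref{rate} is therefore exact for our algorithm.

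\subsection{A Zero-Sum Game}
Let the actions be scalar, with $J_1=x_1(2\sigma_1-x_1)$ and $J_2=-x_2(2\sigma_2-x_2)$. The actual costs are $\pm x_1x_2$, and $f_2=x_2-2\sigma_2$. If $\gamma_1=\gamma_2=0$, the dynamics of $(x_2,y_2)$ in \eqref{alg} decouple and have the matrix
\[
\begin{bmatrix}k_2-1&1\\1&-1\end{bmatrix}.
\]
Its determinant is $-k_2$, so it has a positive eigenvalue. By continuity, for any $k_1,k_2>0$, system \eqref{alg} is unstable when $\gamma_1,\gamma_2>0$ are small enough. Thus some lower bound on the consensus gains, as in \eqref{gains}, is necessary.

\section{Conclusions}\label{s:con}
Mere monotonicity suffices for distributed NE seeking with constant gains or fixed step sizes, under local constraints and affine coupling constraints. The continuous-time algorithm admits indistinguishable replicas for nonlinear costs. It is ISS under projections when the game is strongly monotone or the action sets are compact. We have not optimized the numerical constants or the dependence of the step size on the graph, and we do not know whether the constant in \eqref{rate} must depend on the dimension. Directed or time-varying graphs, and ISS under coupling constraints, are not covered by our results.

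\begin{thebibliography}{99}
\bibitem{koshal} J.~Koshal, A.~Nedi\'c, and U.~V. Shanbhag, ``Distributed algorithms for aggregative games on graphs,'' \emph{Operations Research}, vol.~64, no.~3, pp.~680--704, 2016.
\bibitem{source} M.~Shakarami, C.~De~Persis, and N.~Monshizadeh, ``Privacy and robustness guarantees in distributed dynamics for aggregative games,'' arXiv:1910.13928, 2019.
\bibitem{liang} S.~Liang, P.~Yi, Y.~Hong, and K.~Peng, ``Exponentially convergent distributed Nash equilibrium seeking for constrained aggregative games,'' arXiv:1911.06458, 2019.
\bibitem{carnevale} G.~Carnevale, F.~Fabiani, F.~Fele, K.~Margellos, and G.~Notarstefano, ``Tracking-based distributed equilibrium seeking for aggregative games,'' \emph{IEEE Transactions on Automatic Control}, vol.~69, pp.~6026--6041, 2024.
\bibitem{liu} Z.~Liu and J.~Huang, ``Distributed Nash equilibrium seeking for constrained aggregative games over jointly connected and weight-balanced switching networks,'' arXiv:2502.17867, 2025.
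\bibitem{bianchiCT} M.~Bianchi and S.~Grammatico, ``Continuous-time fully distributed generalized Nash equilibrium seeking for multi-integrator agents,'' \emph{Automatica}, vol.~129, 2021; arXiv:1911.12266.
\bibitem{li} W.~Li, L.~Pavel, P.~J. Antsaklis, and H.~Lin, ``On the convergence of discrete-time primal-dual algorithm for distributed GNE seeking,'' arXiv:2611.34757, 2026.
\bibitem{belgioioso} G.~Belgioioso, A.~Nedi\'c, and S.~Grammatico, ``Distributed generalized Nash equilibrium seeking in aggregative games on time-varying networks,'' \emph{IEEE Transactions on Automatic Control}, vol.~66, 2021; arXiv:1907.00191.
\bibitem{lei} J.~Lei, U.~V. Shanbhag, and J.~Chen, ``Distributed computation of Nash equilibria for monotone aggregative games via iterative regularization,'' in \emph{IEEE Conference on Decision and Control}, 2020.
\bibitem{tatarenko} T.~Tatarenko and A.~Nedi\'c, ``Fast distributed Nash equilibrium seeking in monotone games,'' arXiv:2507.11703, 2025.
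\bibitem{gadjov} D.~Gadjov and L.~Pavel, ``On the exact convergence to Nash equilibrium in hypomonotone regimes under full and partial-decision information,'' \emph{IEEE Transactions on Automatic Control}, vol.~68, pp.~4539--4553, 2023.
\bibitem{bianchi} M.~Bianchi and S.~Grammatico, ``Nash equilibrium seeking under partial decision information: Monotonicity, smoothness and proximal-point algorithms,'' arXiv:2206.11568, 2022.
\bibitem{zhu} M.~Zhu and S.~Mart\'inez, ``Discrete-time dynamic average consensus,'' \emph{Automatica}, vol.~46, no.~2, pp.~322--329, 2010.
\bibitem{depersis} C.~De~Persis and S.~Grammatico, ``Distributed averaging integral Nash equilibrium seeking on networks,'' \emph{Automatica}, vol.~110, p.~108548, 2019.
\bibitem{rockafellar} R.~T. Rockafellar, ``Monotone operators and the proximal point algorithm,'' \emph{SIAM Journal on Control and Optimization}, vol.~14, no.~5, pp.~877--898, 1976.
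\bibitem{fiedler} M.~Fiedler, ``Algebraic connectivity of graphs,'' \emph{Czechoslovak Mathematical Journal}, vol.~23, no.~2, pp.~298--305, 1973.
\bibitem{fp} F.~Facchinei and J.-S. Pang, \emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}. Springer, 2003.
\bibitem{plausible} N.~Monshizadeh and P.~Tabuada, ``Plausible deniability as a notion of privacy,'' in \emph{IEEE Conference on Decision and Control}, 2019.
\bibitem{brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\end{thebibliography}

\section*{Appendix A: Proofs of the Lemmas}
\begin{proof}[Proof of Lemma~\ref{l:scale}]
With $x_i'=c_ix_i$, the aggregate and the costs are unchanged, and $f_i'(x_i',\sigma_i)=f_i(x_i,\sigma_i)/c_i$. Hence the NE correspond, and the inner product that defines monotonicity is unchanged. Since $\ell_i'=\ell_i/c_i$ and $h_i'=h_i/c_i$, condition \eqref{gains} is preserved. The last claim follows from $k_i'f_i'=c_ik_if_i$, $H_i'x_i'=H_ix_i$, and $\Pi_{c_i\X_i}(c_ix_i,c_iv)=c_i\Pi_{\X_i}(x_i,v)$.
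\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:diss}]
\emph{Actions.} We have $\dot z=\dot y+\dot r=r+p$. Applying \eqref{coco} at two nearby times gives $\dot r^\top\dot z\le0$, that is,
\begin{equation}\label{A1}
r^\top\dot r\le-\dot r^\top p .
\end{equation}
Let $w:=F(x)-f(x,\sigma)+\nu^x$. For some $v\in F(x)+\Nc_\X(x)$, we have $\dot x=-v-(r+u)+w$. Thus
\[
\dot u=-(v+2r)-2u-\dot r+w .
\]
By \eqref{res} and monotonicity of $F+\Nc_\X$, we have $u^\top(v+2r)\ge0$. Hence
\begin{equation}\label{A2}
\tfrac{d}{dt}\tfrac12\|u\|^2\le-2\|u\|^2-u^\top\dot r+u^\top w .
\end{equation}
Since $\dot r=p-u$, the right-hand sides of \eqref{A1} and \eqref{A2} add up to
\begin{equation}\label{Asum}
-\|p\|^2-\|u\|^2+u^\top w .
\end{equation}

\emph{Estimates.} By \eqref{vars}, the vectors $\alpha,\eta$ lie in $\ima Q$, and
\[
Q\tau=\alpha+M^+Pr+Pu+Q\nu^\tau,\qquad\sigma-\one\otimes s(x)=\eta+Pu+\nu^\tau+\nu^\sigma .
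\]
The second identity and \eqref{norm} imply
\begin{equation}\label{Aw}
\|w\|\le\tfrac14\|\eta\|+\tfrac1{16}\|u\|+\sqrt{9/8}\,\|\nu\| .
\end{equation}
From $L\dot\phi=M\tau$, $L\dot\psi=M\sigma$, and $\dot z=r+p$, we obtain
\begin{equation}\label{A3}
\begin{aligned}
\dot\alpha&=-M(\alpha+Pu+\nu^\tau)+Pp-M^+P(p-u),\\
\dot\eta&=-M(\alpha+\eta+2Pu+2\nu^\tau+\nu^\sigma)+Pp .
\end{aligned}
\end{equation}
The term $Pr$ has cancelled in both equations, which is the purpose of the cascade. It follows that
\begin{align*}
\alpha^\top M^+\dot\alpha+\eta^\top M^+\dot\eta={}&-\|\alpha\|^2-\|\eta\|^2-\alpha^\top\eta-\alpha^\top\big(I-(M^+)^2\big)Pu+\alpha^\top\big(M^+-(M^+)^2\big)Pp\\
&-2\eta^\top Pu+\eta^\top M^+Pp-\alpha^\top\nu^\tau-\eta^\top(2\nu^\tau+\nu^\sigma).
\end{align*}
We add \eqref{Asum} and use \eqref{PM} and \eqref{Aw} to get
\begin{align*}
\dot W\le{}&-\|p\|^2-\tfrac{15}{16}\|u\|^2-\tfrac12\|\alpha\|^2-\tfrac12\|\eta\|^2+\tfrac14\big(\|\alpha\|\|u\|+\|\alpha\|\|p\|+\|\eta\|\|p\|\big)+\tfrac34\|\eta\|\|u\|\\
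&+\big(\|\alpha\|+\sqrt5\,\|\eta\|+\sqrt{9/8}\,\|u\|\big)\|\nu\| .
\end{align*}
Apply $ab\le\frac12(a^2+b^2)$ to the three products with coefficient $\frac14$, and use $\frac34\|\eta\|\|u\|\le\frac14\|\eta\|^2+\frac9{16}\|u\|^2$. With the Cauchy--Schwarz inequality for the last line, this gives
\[
\dot W\le-\tfrac34\|p\|^2-\tfrac14\|u\|^2-\tfrac14\|\alpha\|^2-\tfrac18\|\eta\|^2+3D\|\nu\|,
\]
and \eqref{diss} follows.

\emph{Comparison with $\rho_{x^*}$.} We have
\[
L\phi-Px^*=P(z-x^*)-\alpha-M^+Pr,\qquad L\psi=\alpha-\eta+M^+Pr .
\]
Both $\|r\|$ and $\|z-x^*\|$ are at most $\|y-x^*\|$. Hence $r,u,\alpha,\eta$ have norm at most $C\rho_{x^*}$, which proves the first bound in \eqref{equiv}. The second follows from the same identities, together with $z=x-u$, $y=z-r$, and $\|\alpha\|^2+\|\eta\|^2\le2\|M\|W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:seq}]
In this proof, $C$ may depend on $d,\delta,\kappa$. Translate so that $x^*=0$, and let $V_n:=\|y_n\|^2$. By \eqref{hyp}, $W_n$ is nonincreasing. By \eqref{coco}, for every $\bar x\in\Sol$,
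\begin{equation}\label{fejer}
\|y_n+\delta r_n-\bar x\|^2\le\|y_n-\bar x\|^2-\delta\|r_n\|^2,\qquad\|y_{n+1}-\bar x\|\le\|y_n-\bar x\|+D_n .
\end{equation}

\emph{Step 1: growth slower than $\sqrt n$.} For $n\ge1$, \eqref{fejer} and \eqref{hyp} give
\[
V_{n+1}\le V_n-\delta\|r_n\|^2+2\sqrt{V_n}D_n+D_n^2\le\Big(1+\frac1{2n}\Big)V_n-\frac\delta\kappa W_{n+1}+2(n+1)D_n^2 .
\]
Let $\Phi_n:=V_n/n+3\kappa W_n$ and $\beta:=\delta/(6\kappa^2)$. Dividing by $n+1$, we obtain
\begin{align*}
\Phi_{n+1}-\Phi_n&\le-\frac{V_n}{2n(n+1)}-\frac{\delta W_{n+1}}{\kappa(n+1)}-\kappa(W_n-W_{n+1})\\
&\le-\frac1{n+1}\Big(\frac{V_n}{2n}+\frac\delta\kappa W_n\Big)\le-\frac{2\beta}{n+1}\Phi_n .
\end{align*}
Hence $\Phi_{n'}\le2(n/n')^{2\beta}\Phi_n$ for $n'\ge n\ge1$. Also, $\Phi_1\le C(V_0+W_0)$. If $\Phi_1=0$, all claims are immediate, so let $\Phi_1>0$. For $j\ge0$, define
\[
B_j:=\{2^j,\dots,2^{j+1}-1\},\qquad R_j:=\max_{1\le n\le2^j}\sqrt{n\Phi_n},\qquad a_j:=\sqrt{2^jW_{2^j}}\le R_j .
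\]
The sequence $R_j$ is nondecreasing, and
\begin{equation}\label{growth}
R_l\le\sqrt2\;2^{(1/2-\beta)(l-j)}R_j\qquad(l\ge j).
\end{equation}
By \eqref{hyp}, \eqref{growth}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{block}
\|y_n\|\le CR_j,\quad\|r_n\|\le C2^{-j/2}R_j\quad(2^j\le n\le2^{j+1}),\qquad\sum_{n\in B_j}D_n\le Ca_j\le CR_j .
\end{equation}

\emph{Step 2: early residuals and late positions.} Fix $j<l$, and let $\epsilon_{jl}:=2^{-\beta j}+2^{-\beta(l-j)}$. For $n\in B_j$ and $2^l\le k\le2^{l+1}$, put $g_{nk}:=r_n^\top(y_k-y_n)$. By \eqref{coco} and \eqref{block},
\[
g_{nk}\ge r_k^\top(y_k-y_n)\ge-C2^{-l/2}R_l^2 .
\]
On the other hand, $\delta r_n=y_{n+1}-y_n-e_n$ gives
\[
2\delta g_{nk}=\|y_k-y_n\|^2-\|y_k-y_{n+1}\|^2+\|y_{n+1}-y_n\|^2-2e_n^\top(y_k-y_n).
\]
Sum over $n\in B_j$. The first two terms telescope to
\[
2y_k^\top(y_{2^{j+1}}-y_{2^j})+V_{2^j}-V_{2^{j+1}}\le CR_jR_l .
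\]
By \eqref{block}, the other two contribute at most $CR_j^2$ and $CR_jR_l$. Thus $\sum_{n\in B_j}g_{nk}\le CR_jR_l$. Using $|g|=g+2\max\{-g,0\}$ and then \eqref{growth}, we conclude that
\begin{equation}\label{g}
\sum_{n\in B_j}|g_{nk}|\le CR_jR_l+C2^{j-l/2}R_l^2\le C2^{j/2}R_jR_l\,\epsilon_{jl} .
\end{equation}

\emph{Step 3: almost orthogonality.} Let $c_{nk}:=r_n^\top r_k$. For $k\in B_l$, we have $\delta c_{nk}=g_{n,k+1}-g_{nk}-r_n^\top e_k$. Summation by parts yields
\[
\delta\sum_{k\in B_l}c_{nk}^2=\big[g_{nk}c_{nk}\big]_{k=2^l}^{k=2^{l+1}}-\sum_{k\in B_l}g_{n,k+1}\,r_n^\top(r_{k+1}-r_k)-\sum_{k\in B_l}c_{nk}\,r_n^\top e_k .
\]
Sum over $n\in B_j$. By \eqref{block} and \eqref{g}, the first two terms contribute at most
\[
C2^{-j/2}R_j\cdot2^{j/2}R_jR_l\,\epsilon_{jl}\cdot\Big(\|r_{2^l}\|+\|r_{2^{l+1}}\|+\sum_{k\in B_l}D_k\Big)\le CR_j^2R_l^2\,\epsilon_{jl}.
\]
The third contributes at most
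\[
\sum_{n\in B_j}\|r_n\|^2\sum_{k\in B_l}\|r_k\|D_k\le C2^{-l/2}R_j^2R_l^2\le CR_j^2R_l^2\,\epsilon_{jl}.
\]
Therefore the positive semidefinite $d\times d$ matrices $\Sigma_j:=R_j^{-2}\sum_{n\in B_j}r_nr_n^\top$ satisfy
\begin{equation}\label{orth}
b_j:=\tr\Sigma_j\le C,\qquad\tr(\Sigma_j\Sigma_l)\le C\epsilon_{jl}\quad(j<l).
\end{equation}

\emph{Step 4: counting scales.} We use the standard trace bound for nearly orthogonal families. Let $q\ge1$ be an integer. Suppose that $2d$ indices $j\ge q$, pairwise at least $q$ apart, all have $b_j\ge b>0$. Let $S$ be the sum of $\Sigma_j/b_j$ over these indices. Each summand has trace one, and its square has trace at most one. By \eqref{orth},
\[
4d=\frac{(\tr S)^2}d\le\tr(S^2)\le2d+C2^{-\beta q}b^{-2}.
\]
So $b\le C_02^{-\beta q/2}$, where $C_0$ depends only on $d,\delta,\kappa$. Any $2dq+1$ indices $j_0<\dots<j_{2dq}$ contain $2d$ indices separated in this way, namely $j_q,j_{2q},\dots,j_{2dq}$. Hence at most $2dq$ indices have $b_j>C_02^{-\beta q/2}$. Group the indices with $b_j>0$ by the least $q$ for which this inequality holds. Together with $b_j\le C$, this gives
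\begin{equation}\label{sumb}
\sum_{j\ge0}\sqrt{b_j}\le C\sum_{q\ge1}q\,2^{-\beta(q-1)/4}\le C .
\end{equation}

\emph{Step 5: conclusion.} By \eqref{hyp},
\[
a_{j+1}^2\le2\sum_{n\in B_j}W_{n+1}\le2\kappa\sum_{n\in B_j}(\|r_n\|^2+D_n^2)\le CR_j^2(b_j+2^{-j}).
\]
Since $R_j\le R_{j+1}$ and $a_0\le R_0$, \eqref{sumb} gives $\sum_ja_j/R_j\le C$. For $2^j\le n\le2^{j+1}$, \eqref{fejer} and \eqref{block} imply
\[
n\Phi_n=\|y_n\|^2+3\kappa nW_n\le(R_j+Ca_j)^2+6\kappa a_j^2 .
\]
Hence $R_{j+1}\le R_j(1+Ca_j/R_j)$, and so $\sup_jR_j\le CR_0$. As $R_0^2=\Phi_1$, this is the bound stated in the lemma.

It follows that $\sum_ja_j<\infty$. Therefore $\sum_nD_n<\infty$ by \eqref{block}. Also $nW_n\to0$, because $nW_n\le2a_j^2$ on $B_j$. The bounded sequence $y_n$ has a cluster point $\bar x$. It lies in $\Sol$, since $r_n\to0$ and $\Res$ is continuous. The second inequality in \eqref{fejer} and the summability of $D_n$ then force $y_n\to\bar x$.
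\end{proof}

\section*{Appendix B: Existence of Solutions}
We use the following facts from \cite[Ch.~III]{brezis}. Let $\mathcal Z$ be a closed convex subset of a Euclidean space, let $\xi(0)\in\mathcal Z$, and let $g\in L^\infty(0,T)$. Then $\dot\xi\in g-\Nc_{\mathcal Z}(\xi)$ has a unique absolutely continuous solution, and $\dot\xi=\Pi_{\mathcal Z}(\xi,g)$ almost everywhere. Two solutions with the same initial state satisfy $\|\xi(t)-\xi'(t)\|\le\int_0^t\|g-g'\|$.

System \eqref{alg} has this form with $\xi=\col(x,y,\phi,\psi)$, where $g$ is a continuous function of $\xi$ and $\nu(t)$. Consider the closed convex set of continuous $\mathcal Z$-valued paths on $[0,T]$ that stay within distance one of $\xi(0)$. Map each path to the solution driven by the corresponding $g$. This map is continuous. Since $\|\dot\xi\|\le\|g\|$, for small $T$ it sends the set into an equi-Lipschitz subset of itself. Schauder's theorem gives a local solution.

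By \eqref{diss}, $W$ is bounded on bounded intervals. By $\|\dot y\|=\|x-y\|\le2\sqrt W$, \eqref{equiv}, and the conserved sums, so is the state. Every solution therefore extends to all $t\ge0$. The same argument applies to \eqref{orig} in the setting of Proposition~\ref{pr:orig}, with $E$ bounding the state. If each $f_i$ is locally Lipschitz, or monotone in $x_i$, then Gr\"onwall's inequality also gives uniqueness.

\end{document}
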